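\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{kollar}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Var}{Var}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}

\title{The dual code of points and generators of $\cH(2n+1,q^2)$:\\
minimum distance for all $q$, and small weight words\\ up to order $q^{2n-1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the dual code of points and generators of $\cH(2n+1,q^2)$ has minimum distance $2q^{2n-4}(q^3+1)$ for every $n\ge2$, every prime power $q$ and every coefficient field. We also show that every word of weight $\delta q^{2n-1}$ is a linear combination of about $\delta/2$ standard words if $\delta\le\sqrt{2q}-100$, or if $q$ is prime and $\delta\le q/10^4$. The first range is optimal up to a factor $\sqrt2+o(1)$ for square $q$, and the second is optimal up to a constant factor. De Boeck and Vandendriessche had treated constant $\delta$, with $q$ sufficiently large in terms of $\delta$, $n$ and the characteristic.
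\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, let $n\ge1$, and let $V$ be a $(2n+2)$-dimensional vector space over $\F_{q^2}$ with a nondegenerate Hermitian form $h$, linear in the first variable. Subspaces of $V$ are measured by vector dimension, so points and lines have dimensions $1$ and $2$. Let $\cH=\cH(2n+1,q^2)$ be the set of isotropic points. The \emph{generators} are the totally isotropic subspaces of dimension $n+1$. For a field $F$, put
\[
C_n=\Big\{c:\cH\to F\ :\ \sum_{P\in M}c(P)=0\text{ for every generator }M\Big\}.
\]
The weight $\wt(c)$ is the size of the support of $c$. For $F=\F_p$ this is the dual code of points and generators. For $F=\mathbb R$ it is the eigenspace of the collinearity graph of $\cH$ for the eigenvalue $-(q^{2n-1}+1)$.

Let $\pi$ be a subspace of dimension $n+1$. For every generator $M$ we have $(M\cap\pi)^\perp=M+\pi^\perp$, so $\dim(M\cap\pi)=\dim(M\cap\pi^\perp)$. Hence, as observed in \cite{PSV,DV},
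\[
u_\pi=\mathbf 1_{\pi\cap\cH}-\mathbf 1_{\pi^\perp\cap\cH}\in C_n .
\]
This word is nonzero exactly when $k=\dim\pi/(\pi\cap\pi^\perp)$ is at least $2$. We then call it a \emph{standard word of rank $k$}. Its weight is close to $2q^{2n-1}$.

\subsection*{Previous results}
The best results known to us are the following. The first three concern $F=\F_p$.
\begin{itemize}
\item For $n=1$, Kim, Mellinger and Storme \cite{KMS} showed that the nonzero words of weight less than $3q$ have weight $2(q+1)$, and that words of weight at most $\frac12\sqrt q\,(q+1)$ are linear combinations of standard words.
\item For $n=2$ and $q>893$, Pepe, Storme and Van de Voorde \cite[Theorem 43]{PSV} classified the words of weight at most $2(q^3+q^2)$.
\item For general $n$, De Boeck and Vandendriessche \cite{DV} proved the following for fixed $p,n,\delta$ and sufficiently large $q$. Every word of weight at most $\delta q^{2n-1}$ is a linear combination of standard words, and the minimum distance is $2q^{2n-4}(q^3+1)$ if $n\ge2$.
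\item For $F=\mathbb R$, the weight distribution bound \cite{KMP} gives $\wt(c)\ge2(q^{2n-1}+1)$ for $c\ne0$. Following \cite{EGS}, Adriaensen and Wittebol \cite{AW} showed that it is attained only for $n\le2$, and classified the cases of equality.
\end{itemize}

\subsection*{New results}
The three theorems below hold for every $n\ge1$ and every field $F$. The first removes all assumptions on $q$ from the minimum distance theorem.

\begin{mainthm}\label{A}
For every prime power $q$, every nonzero $c\in C_n$ with $\wt(c)<\frac94q^{2n-1}+2$ is a scalar multiple of a standard word. For $n\ge2$ the minimum distance of $C_n$ is $2q^{2n-4}(q^3+1)$, and it is attained exactly by the nonzero multiples of the standard words of rank $3$.
\end{mainthm}

The second replaces the constant $\delta$ of \cite{DV} by a power of $q$, uniformly in $n$ and $p$.

\begin{mainthm}\label{B}
Let $c\in C_n$ be nonzero, and write $\wt(c)=\delta q^{2n-1}$. Suppose that
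\[
\text{\rm(a)}\ \ \delta\le\sqrt{2q}-100,\qquad\text{or}\qquad
\text{\rm(b)}\ \ q\text{ is prime and }\delta\le q/10^4 .
\]
Then $c$ is a linear combination of at most $\delta$ standard words. The summands in a shortest such expression are unique up to order, and their number $t$ satisfies
\[
\frac{\delta}{2+2/q}\le t\le\frac{\delta}{2-5\delta/q}.
\]
\end{mainthm}

The constants $100$ and $10^4$ are not optimised, and Theorem~\ref{B} is vacuous for $q\le5000$. The third theorem shows that both ranges have the right order of magnitude.

\begin{mainthm}\label{C}
Write $\wt(c)=\delta q^{2n-1}$.
\begin{enumerate}
\item[\rm(a)] If $q$ is a square, there is a nonzero $c\in C_n$ with $\delta\le2(\sqrt q+1)(1+1/q)$ that is not a linear combination of fewer than $\delta(\sqrt q-1)/4$ standard words.
\item[\rm(b)] For every $q$, there is a nonzero $c\in C_n$ with $\delta\le4(q+1/q)$ that is not a linear combination of fewer than $\delta q/16$ standard words.
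\end{enumerate}
\end{mainthm}

Optimality here refers to expressions with $O(\delta)$ terms. We do not decide whether the words in Theorem~\ref{C} always lie in the span of all standard words.

As in \cite{DV}, we subtract one standard word at a time. We find that word near a generator that meets the support in just two points, by a self-correction argument in the spirit of the linearity test of Blum, Luby and Rubinfeld \cite{BLR}. For Theorem~\ref{B}, a suitable generator is located by passing to a random quotient $\cH(3,q^2)$. Apart from standard facts on polar spaces, the only external input is an incidence theorem of Koll\'ar, used in case (b).

\begin{remark}
The arXiv version of \cite{DV} also asserts that, for large $q$, all words of weight less than $4q^{2n-1}$ are multiples of standard words. That bound must be lowered slightly. For $n=2$, take nondegenerate $3$-spaces $\pi,\pi'$ such that $\pi\cap\pi'$ and $\pi^\perp\cap\pi'^\perp$ are nondegenerate lines. Then $u_\pi-u_{\pi'}$ has weight $4(q^3-q)$, which is not the weight of a standard word if $q\ge3$.
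\end{remark}

\section{Preliminaries}

Throughout,
\[
Q=q^2,\qquad m=q^{2n-2},\qquad \theta_j=1+Q+\dots+Q^j .
\]
When a word $c$ is given, $S=\supp(c)$ and $w=|S|$. We use Witt's theorem and the following standard facts \cite[Chapter 23]{HT}.
\begin{itemize}
\item $|\cH|=(q^{2n+1}+1)\theta_n$. A point of $\cH$ is non-orthogonal to $q^{4n+1}$ points of $\cH$, and orthogonal to $Q(q^{2n-1}+1)\theta_{n-1}\ge q^{4n-1}$ others.
\item A totally isotropic $j$-space lies in $\prod_{i=0}^{n-j}(q^{2i+1}+1)$ generators. In particular, a hyperplane of a generator lies in $q$ further generators.
\item If $M$ is a generator and $Z\in\cH\setminus M$, then $Z+(Z^\perp\cap M)$ is the only generator through $Z$ that meets $M$ in a hyperplane.
\item If $T$ is totally isotropic of dimension $n-1$, then $T^\perp/T$ carries a copy of $\cH(3,q^2)$. This is a generalised quadrangle with $q+1$ lines on each point. Its lines are the generators containing $T$, and each of its points has $m$ preimages in $\cH$.
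\end{itemize}
Given two distinct points of a generator, exactly $m$ of its hyperplanes contain the first point but not the second.

A nondegenerate $k$-space has $(q^k-(-1)^k)(q^{k-1}+(-1)^k)/(Q-1)$ isotropic points. So a standard word of rank $k$ has weight
\[
w_k=\frac{2Q^{n+1}}{Q-1}\Big(\frac1q+f_k\Big),\qquad f_k=(-1)^k(q-1)q^{-k-1}-q^{-2k}.
\]
Here $f_2\ge q^{-4}$, $f_3<-q^{-4}$, and $|f_k|<q^{-4}$ for $k\ge4$. Thus $w_2=2(q+1)m$ is the largest of these weights. For $n\ge2$, the smallest is $w_3=2qm(1+q^{-3})$, attained only by rank $3$. In particular
\begin{equation}\label{weights}
2qm<w_k\le2(q+1)m .
\end{equation}
It follows that if $u$ is a standard word and $c=\alpha u$ at $j$ points of $S$, then
\begin{equation}\label{drop}
\wt(c-\alpha u)\le w+2(q+1)m-2j .
\end{equation}

\begin{lemma}\label{secant}
Every nonzero $c\in C_n$ has $w\ge2qm+2$. If moreover $w<3qm+3$, then some generator contains exactly two points of $S$.
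\end{lemma}

\begin{proof}
We may assume $w<3qm+3$. Fix $P\in S$. Any other point lies in a proportion at most $1/(qm+1)$ of the generators through $P$. Hence some generator $M$ through $P$ has $j=|M\cap S|\le3$. Also $j\ge2$, since $c$ sums to zero on $M$.

Write $M\cap S=\{P_i:i\in\mathbb Z/j\}$. For each $i$ there are $m$ hyperplanes of $M$ containing $P_i$ but not $P_{i+1}$. As $j\le3$, these $jm$ hyperplanes are distinct. Each contains either one or all but one of the $P_i$, so $c$ has nonzero sum on it. Each of the $q$ other generators through such a hyperplane therefore contains a point of $S\setminus M$, and all these points are distinct. Thus $w\ge j(qm+1)$, which forces $j=2$.
\end{proof}

\section{Recognising a standard word}

\begin{lemma}\label{extend}
Let $E,E'$ be finite affine spaces over $\F_Q$, and let $\Gamma\subseteq E$ with $|\Gamma|>\frac34|E|$. Suppose that $s:\Gamma\to E'$ satisfies
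\[
s(\lambda x+(1-\lambda)y)=\lambda s(x)+(1-\lambda)s(y)
\]
whenever $\lambda\in\F_Q$ and all three arguments lie in $\Gamma$. Then $s$ extends to an affine map $E\to E'$.
\end{lemma}

\begin{proof}
Fix $\lambda\ne0,1$ and put $x\circ y=\lambda x+(1-\lambda)y$. In an equation $x\circ y=z$, any two entries determine the third. We also have the identity
\begin{equation}\label{medial}
(e_{11}\circ e_{12})\circ(e_{21}\circ e_{22})=(e_{11}\circ e_{21})\circ(e_{12}\circ e_{22}).
\end{equation}
For $z\in E$, let $\Gamma_z$ be the set of $x\in\Gamma$ such that $z=x\circ y$ for some $y\in\Gamma$. Then $|\Gamma_z|>\frac12|E|$. Define $\tilde s(z)=s(x)\circ s(y)$ for any such $x,y$.

To see that this is well defined, suppose $x_1\circ x_2=y_1\circ y_2$ with all four points in $\Gamma$. Given $e_{11}\in E$, define $e_{12},e_{21},e_{22}$ by
\[
e_{11}\circ e_{12}=x_1,\qquad e_{11}\circ e_{21}=y_1,\qquad e_{21}\circ e_{22}=x_2 .
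\]
Then $e_{12}\circ e_{22}=y_2$ by \eqref{medial}. Each $e_{ij}$ is a bijective function of $e_{11}$, so some choice puts all four in $\Gamma$. Applying \eqref{medial} to the $s(e_{ij})$ gives $s(x_1)\circ s(x_2)=s(y_1)\circ s(y_2)$. Since $z=z\circ z$, the map $\tilde s$ extends $s$.

Now let $z=\beta x+(1-\beta)y$ with $x,y\in E$ and $\beta\ne0,1$. Write $z=z_1\circ z_2$ with $z_1,z_2\in\Gamma$. Since $\Gamma_x$ and $\Gamma_y$ each contain more than half of $E$, there are $x_1\in\Gamma_x$ and $y_1\in\Gamma_y$ with $z_1=\beta x_1+(1-\beta)y_1$. Write $x=x_1\circ x_2$ and $y=y_1\circ y_2$. Then $x_2,y_2\in\Gamma$ and $z_2=\beta x_2+(1-\beta)y_2$. The hypothesis, applied to $z_1$ and $z_2$, gives $\tilde s(z)=\beta\tilde s(x)+(1-\beta)\tilde s(y)$. Over a field with more than two elements, a map with this property is affine.
\end{proof}

Let $M$ be a generator and let $P,R$ be distinct points of $M$. Let $\cA=\cA(M,P,R)$ be the set of generators that meet $M$ in a hyperplane containing $R$ but not $P$. Define $\cB=\cB(M,P,R)$ in the same way with $P$ and $R$ interchanged.

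A \emph{frame} $(A,B)$ at $(M,P,R)$ is obtained by putting into $A$ one point of $G\setminus M$ for each $G\in\cA$, and into $B$ one point of $G\setminus M$ for each $G\in\cB$. The sets $G\setminus M$ are pairwise disjoint, so $|A|=|B|=qm$. The points of $A$ are orthogonal to $R$ but not to $P$, and the reverse holds for $B$. If a word has $M\cap S=\{P,R\}$, then there is a frame with $A,B\subseteq S$, because no generator contains exactly one point of $S$.

Call a point of $A$ \emph{good} if it is non-orthogonal to fewer than $qm/4$ points of $B$. Define the good points of $B$ symmetrically.

\begin{lemma}\label{rigid}
If more than three quarters of the points of $A$ are good, then there is a standard word that equals $1$ at $P$ and at all good points of $A$, and equals $-1$ at $R$ and at all good points of $B$.
\end{lemma}

\begin{proof}
For $v\in V$, let $\|v\|$ be the proportion of points of $B$ that are not orthogonal to $v$. Then $\|\lambda v+\lambda'v'\|\le\|v\|+\|v'\|$ for all scalars $\lambda,\lambda'$.

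As $b$ runs over $B$, the space $b^\perp\cap M$ runs $q$ times over the hyperplanes of $M$ that contain $P$ but not $R$. A vector $v\in M\setminus P$ lies in none of these hyperplanes if $v\in P+R$, and in a proportion $1/Q$ of them otherwise. Hence
\begin{equation}\label{gap}
\|v\|\ge1-1/Q\ge3/4\qquad\text{for all }v\in M\setminus P.
\end{equation}

Let $P=\langle v_0\rangle$ and $\Omega=\{v\in R^\perp:h(v,v_0)=1\}$. Then $E=\Omega/M$ is an affine hyperplane, not through $0$, of the $n$-dimensional space $R^\perp/M$. The map $v\mapsto v^\perp\cap M$ identifies $E$ with the set of hyperplanes of $M$ that contain $R$ but not $P$. So each point of $A$ has a unique representative in $\Omega$, and each coset in $E$ contains exactly $q$ of these representatives.

Let $\Omega_0=\{v\in\Omega:\|v\|<1/4\}$, and let $\Gamma$ be its image in $E$. By hypothesis $|\Gamma|>\frac34|E|$. Suppose that $v_1,v_2,v_3\in\Omega_0$ and that $v=v_3-\lambda v_1-(1-\lambda)v_2$ lies in $M$. Then $\|v\|<3/4$, so $v\in P$ by \eqref{gap}. The case $\lambda=1$ shows that
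\[
s:\Gamma\to\Omega/P,\qquad s(v+M)=v+P\quad(v\in\Omega_0)
\]
is well defined. The general case shows that $s$ satisfies the hypothesis of Lemma~\ref{extend}.

Let $\tilde s:E\to\Omega/P$ be the affine extension. Its composition with the projection $\Omega/P\to E$ is an affine map fixing more than half of $E$, so it is the identity. The preimage of $\tilde s(E)$ in $\Omega$ is therefore an affine space of dimension $n$. Its linear span $\pi$ contains $P$ and all good points of $A$, and satisfies
\[
\dim\pi=n+1,\qquad \pi+M=R^\perp,\qquad \pi\cap M=P .
\]
In particular $R$ lies in $\pi^\perp$ but not in $\pi$.

Let $b\in B$ be good. It is orthogonal to $P$ and to more than $qm/2$ good points of $A$. If $b\notin\pi^\perp$, then $b^\perp\cap\pi$ is a hyperplane of $\pi$ containing $P$. Its image in $R^\perp/M$ is a proper subspace, and so contains at most $m/Q$ elements of $E$. Then $b^\perp\cap\pi$ contains at most $qm/Q$ points of $A$, a contradiction. Thus $b\in\pi^\perp$.

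Finally, no point of $B$ lies in $\pi$, since $\pi\subseteq R^\perp$. For a good point $a\in A$, the points $a$ and $P$ of $\pi$ are not orthogonal, so neither lies in $\pi^\perp$. Hence $u_\pi$ has the required values.
\end{proof}

\section{Proof of Theorem \ref{A}}

Let $0<w<\frac94qm+2$. By Lemma~\ref{secant} there is a generator $M$ with $M\cap S=\{P,R\}$. Put $\alpha=c(P)=-c(R)$. Choose a frame with $A,B\subseteq S$, and let
\[
D=S\setminus(A\cup B\cup\{P,R\}),\qquad e=|D|=w-2qm-2<qm/4 .
\]
For $x\in A\cup B$, let $G_x$ be the member of $\cA\cup\cB$ that contains $x$. Call $x$ \emph{lonely} if $|G_x\cap S|=2$. All but at most $e$ points of $A\cup B$ are lonely. The word $c$ equals $\alpha$ at the lonely points of $A$ and $-\alpha$ at those of $B$.

\emph{We claim that every lonely point is good.} By symmetry it suffices to consider a lonely point $a\in A$. Put $Y=G_a\cap M$. Let $b\in B$ be non-orthogonal to $a$, and put $X=G_b\cap M$ and $T=X\cap Y$. Then $\dim T=n-1$, $X=T+P$ and $Y=T+R$.

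In the quadrangle $T^\perp/T$, the lines $G_a$ and $G_b$ meet the line $M$ in the distinct points $Y$ and $X$, so they are disjoint. Let $K$ be the line through the point $T+a$ that meets $G_b$. It is disjoint from $M$, because $G_a$ is the only line through $T+a$ that meets $M$. The only point of $K$ collinear with $Y$ is $T+a$, and the only point of $K$ collinear with $X$ is $K\cap G_b$. In $V$ these statements read
\[
K\cap M=T,\qquad K\cap Y^\perp=T+a\subseteq G_a,\qquad K\cap X^\perp=K\cap G_b .
\]

The generator $K$ contains $a$, so it contains a second point $Z\in S$. We have $Z\notin M$, since $T$ contains no point of $S$. Since $a$ is lonely, $Z\notin G_a$. Hence $Z\notin Y^\perp$. As $Z\in T^\perp$, the point $Z$ is not orthogonal to $R$, and so $Z\notin A$. If $Z\in B$, then $Z\in K\cap X^\perp\subseteq G_b$, so $Z=b$. This is impossible, because $Z\perp a$. Therefore $Z\in D$.

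For fixed $a$, the point $Z$ determines in turn
\[
T=Z^\perp\cap Y,\qquad K=T+a+Z,\qquad X=T+P,\qquad G_b=X+(K\cap X^\perp),
\]
and hence determines $b$. So at most $e<qm/4$ points of $B$ are non-orthogonal to $a$. This proves the claim.

Lemma~\ref{rigid} now gives a standard word $u$ such that $c=\alpha u$ at $P$, at $R$ and at all lonely points. These are at least $2qm+2-e$ points. By \eqref{drop},
\[
\wt(c-\alpha u)\le3e+2m-2<\tfrac34qm+2m<2qm .
\]
So $c=\alpha u$ by Lemma~\ref{secant}. The assertions on the minimum distance follow, since $w_3=2qm(1+q^{-3})\le\frac94qm$ for all $q\ge2$. \qed

\section{The quadrangle $\cH(3,q^2)$}

In this section and the next, cases (a) and (b) are treated together. Put
\[
W=(\sqrt{2q}-2)\,q\quad\text{in case (a)},\qquad W=q^2/4096\quad\text{in case (b), where $q$ is prime}.
\]
For case (b) we use Koll\'ar's version of a theorem of Guth and Katz \cite{GK}.

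\begin{kollar}[Koll\'ar {\cite[Theorem 4 and Corollary 40]{K}}]
Let $\cL$ be a set of $N$ lines in $3$-space over an algebraically closed field of characteristic $p>\sqrt N$. Suppose that no plane contains more than $\kappa\sqrt N$ of the lines and no quadric contains more than $2\kappa\sqrt N$. Let $r(x)$ be the number of lines of $\cL$ through $x$. Then
\[
\sum_{x:\ r(x)\ge2}(r(x)-1)\le(29.1+\kappa/2)N^{3/2}.
\]
\end{kollar}

A nondegenerate line $L$ is called \emph{hyperbolic}. It has $q+1$ isotropic points, and they are pairwise non-orthogonal. Any two non-orthogonal isotropic points span a hyperbolic line. The standard words of $C_1$ are the words $u_L$ with $L$ hyperbolic. Since $V=L\oplus L^\perp$ when $n=1$, the $(q+1)^2$ generators joining $L\cap\cH$ to $L^\perp\cap\cH$ are pairwise disjoint outside $L\cup L^\perp$.

\begin{proposition}\label{base}
Let $q>5000$. Every $c\in C_1$ of weight $w\le W$ is a linear combination of at most $w/(1.9q)$ standard words.
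\end{proposition}

\begin{proof}
Let $c\ne0$. By induction it suffices to find $\alpha$ and $L$ with $\wt(c-\alpha u_L)\le w-1.9q$. Suppose that there are none. Note that $w\le q^2/50$.

Fix a hyperbolic line $L$. If $P\in L\cap\cH$ and $R\in L^\perp\cap\cH$ satisfy $c(P)+c(R)\ne0$, then the generator $P+R$ contains a point of $S$ outside $L\cup L^\perp$. Hence
\begin{equation}\label{pairs}
\#\{(P,R):c(P)+c(R)\ne0\}\le w .
\end{equation}
For $\alpha\in F$, let $k_\alpha$ be the number of points of $\supp u_L$ at which $c=\alpha u_L$. Then $\sum_\alpha k_\alpha=2(q+1)$, and at most $k_\alpha^2/4$ pairs have $c(P)=-c(R)=\alpha$. So
\[
(q+1)^2-w\le\tfrac14\sum_\alpha k_\alpha^2\le\tfrac12(q+1)\max_\alpha k_\alpha .
\]
Thus $k_\alpha\ge2(q+1)-2w/(q+1)$ for some $\alpha$. If $\alpha\ne0$, then \eqref{drop} gives
\[
\wt(c-\alpha u_L)\le w-2(q+1)+4w/(q+1)\le w-1.9q,
\]
contrary to our assumption. So $\alpha=0$, and we conclude that
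\begin{equation}\label{light}
|S\cap(L\cup L^\perp)|\le2w/(q+1)\qquad\text{for every hyperbolic line }L .
\end{equation}

\emph{Case (a).} Put $a=|S\cap L|$, $b=|S\cap L^\perp|$ and $x=a+b$. By \eqref{pairs},
\[
x(q+1)-x^2/2\le a(q+1-b)+b(q+1-a)\le w .
\]
With \eqref{light} and $w^2\le2q^3$, this gives $x\le w/q+2w^2/q^3\le w/q+4$.

Count the ordered triples $(P,R,P')$ of points of $S$ such that $R$ is orthogonal to $P$ and $P'$, while $P\not\perp P'$. There are at least $wq(q+1)$ of them, because each of the $q+1$ generators through $R$ contains another point of $S$. Each triple belongs to one unordered pair $\{L,L^\perp\}$, given by $L=P+P'$. This pair accounts for $ab(x-2)$ triples. It also accounts for $a(a-1)+b(b-1)\ge x(x-2)/2$ ordered pairs of non-orthogonal points of $S$. The first number is at most $x/2$ times the second. Summing over all $\{L,L^\perp\}$ gives
\[
wq(q+1)\le\tfrac12(w/q+4)\,w^2 .
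\]
Hence $(w+2q)^2>2q^3$, that is, $w>W$. This is a contradiction.

\emph{Case (b).} The quadrangle $\cH(3,q^2)$ is dual to the quadrangle of the elliptic quadric in $\PG(5,q)$ \cite[3.2.3]{PT}. So $S$ corresponds to a set $\cL$ of $w$ lines on that quadric. Two of them meet exactly when the corresponding points are orthogonal. Each of the $q+1$ rational points on a line of $\cL$ lies on a second line of $\cL$.

No three lines of $\cL$ are coplanar, since the quadric contains no plane of $\PG(5,q)$. At most $w/q\le\sqrt w$ of them are concurrent. Indeed, each point of $S$ on a generator $M$ is orthogonal to at least $q$ points of $S\setminus M$, and a point outside $M$ is orthogonal to only one point of $M$.

Extend scalars to the algebraic closure and project generically to projective $3$-space. The projection is injective on the span of any two of the lines, and maps the span of any three onto the whole space. So it is injective on the union of the lines and preserves the properties above. We may choose an affine chart containing the images of all rational points of the lines. A singular quadric surface is a cone over a conic or a union of at most two planes, so it contains at most $2\sqrt w$ of the lines.

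As long as some quadric surface contains more than $2\sqrt w$ of the remaining lines, remove the lines on it. This yields smooth quadrics $Y_1,\dots,Y_g$ with $g\le\sqrt w/2$, and a remaining set $\cL_0$. Consider the $w(q+1)$ flags $(x,\ell)$, where $\ell\in\cL$ and $x$ is the image of a rational point of $\ell$. For each flag choose a second line $\ell'\in\cL$ through $x$. At least one of the following holds.
\begin{enumerate}
\item \emph{Both $\ell$ and $\ell'$ lie in $\cL_0$.} If $\cL_0$ is nonempty, apply Koll\'ar's theorem to it with $\kappa=\sqrt{w/|\cL_0|}$. Since $r\le2(r-1)$ for $r\ge2$, there are at most $60w^{3/2}$ such flags.
\item \emph{Some $Y_i$ contains exactly one of $\ell,\ell'$.} A line not in $Y_i$ meets $Y_i$ in at most two points, and each point of $Y_i$ is on two lines of $Y_i$. So there are at most $g(2w+4w)\le3w^{3/2}$ such flags.
\item \emph{Some $Y_i$ contains both lines.} Let $a_i,b_i$ be the numbers of lines of $\cL$ in the two rulings of $Y_i$. If $\min(a_i,b_i)\le1$, then $a_ib_i\le w$. Otherwise the corresponding points of $S$ form two mutually orthogonal sets, each containing two non-orthogonal points. These sets lie on a hyperbolic line $L$ and on $L^\perp$ respectively, so \eqref{light} gives $a_ib_i\le(w/q)^2\le w$. Hence there are at most $\sum_i2a_ib_i\le w^{3/2}$ such flags.
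\end{enumerate}
Therefore $w(q+1)\le64w^{3/2}$, so $w>W$. This is again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{B}}

Let $c$ satisfy (a) or (b), with $w=\delta qm$. Lemma~\ref{secant} gives $\delta>2$. Hence $q>5000$ in case (a), and $q>20000$ in case (b). In both cases
\begin{equation}\label{small}
\delta\le q/200,
\end{equation}
because $q/200-(\sqrt{2q}-100)=(\sqrt{2q}-200)^2/400\ge0$.

\begin{proposition}\label{step}
If $n\ge2$, there are $\alpha\in F$ and a standard word $u$ with $\wt(c-\alpha u)\le w-qm$.
\end{proposition}

\begin{proof}
Define a \emph{success} to be a tuple $(M,P,R,G,G')$ with the following properties: $M$ is a generator with $M\cap S=\{P,R\}$; the generators $G\in\cA(M,P,R)$ and $G'\in\cB(M,P,R)$ satisfy $G\cap S=\{R,a\}$ and $G'\cap S=\{P,b\}$ for some points $a,b$; and $a\perp b$. We shall find a triple $(M,P,R)$ for which most pairs $(G,G')$ give a success.

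\medskip\noindent\emph{Step 1: a random quotient.}
Choose $T$ uniformly among the totally isotropic subspaces of dimension $n-1$. Let $S_T=S\cap(T^\perp\setminus T)$ and $N=|S_T|$. Let $d$ be the number of ordered pairs of distinct points of $S_T$ that have the same image in $T^\perp/T$.

The set $T^\perp\setminus T$ contains $(q^3+1)(q^2+1)m$ points of $\cH$. By transitivity,
\[
\mu:=\E N=\frac{w(q^3+1)(q^2+1)m}{|\cH|}
=\delta q\,\frac{(1+q^{-3})(1+q^{-2})}{(1+q^{-2n-1})(1+q^{-2}+\dots+q^{-2n})}.
\]
The last denominator lies between $1+q^{-2}$ and $(1+q^{-5})/(1-q^{-2})$. Hence
\begin{equation}\label{mean}
\delta q\le\mu\le\delta q(1+q^{-3}).
\end{equation}

Fix $P\in\cH$ and condition on $P\in T^\perp\setminus T$. Then $T^\perp\setminus T$ contains $q^5m$ points of $\cH$ that are not orthogonal to $P$. It contains $(q^3+q^2+1)m-1$ other points of $\cH$ that are orthogonal to $P$, and $m-1$ of these have the same image as $P$. The stabiliser of $P$ is transitive on the points of $\cH\setminus P^\perp$ and on those of $(\cH\cap P^\perp)\setminus\{P\}$.

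So a given point $P'\ne P$ lies in $T^\perp\setminus T$ with conditional probability at most $(1+q^{-1}+q^{-3})/m$. It has the same image as $P$ with conditional probability at most $1/(q^3m)$. Since $w/m=\delta q\le\mu$, we obtain $\E N(N-1)\le(1+q^{-1}+q^{-3})\mu^2$. Using also $\mu\ge2q$, we have
\begin{equation}\label{moments}
\Var N\le2\mu^2/q,\qquad \E d\le\mu\delta/q^2 .
\end{equation}

Call $T$ \emph{tame} if it contains no point of $S$ and $N\le W$. The probability that $T$ contains a point of $S$ is at most $wm/|\cH|<\mu/q^5<q^{-3}$. In case (a), \eqref{mean} and \eqref{moments} give $W-\mu\ge97q$ and $\Var N\le4q^2$. So $\Pr(N>W)\le4/97^2$ by Chebyshev's inequality. In case (b) we have $W\ge2\mu$, so $\Pr(N>W)\le2/q<10^{-4}$. In both cases
\begin{equation}\label{tame}
\Pr(T\text{ is not tame})\le1/2000 .
\end{equation}

\medskip\noindent\emph{Step 2: successes in a tame quotient.}
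Fix a tame $T$. For an isotropic point $x$ of $T^\perp/T$, let $c_T(x)$ be the sum of $c$ over the preimages of $x$. Since $T$ contains no point of $S$, the function $c_T$ is a word of $C_1$, and $\wt(c_T)\le N\le W$. By Proposition~\ref{base},
\[
c_T=\sum_{i=1}^t\alpha_iu_{L_i},\qquad t\le N/(1.9q)\le q,
\]
where we may take the $\alpha_i$ nonzero and the pairs $\{L_i,L_i^\perp\}$ distinct.

Put $U_i=\supp u_{L_i}$. Among any three points of $U_i$, two are non-orthogonal, and these two determine $\{L_i,L_i^\perp\}$. Hence $|U_i\cap U_j|\le2$ for $i\ne j$. Let $D$ be the set of points of the quotient with at least two preimages in $S_T$. Then $|D|\le d/2$. Every point of $S_T$ maps into $D\cup\bigcup_iU_i$, so
\begin{equation}\label{Nbound}
N\le2t(q+1)+d .
\end{equation}

An \emph{edge of index $i$} is a line of the quadrangle that joins a point of $L_i$ to a point of $L_i^\perp$. Edges of different indices are counted separately, so there are $t(q+1)^2$ edges. Call an edge of index $i$ \emph{clean} if it contains no point of $D\cup\bigcup_{j\ne i}U_j$. The generator corresponding to a clean edge contains exactly two points of $S$, one above each of the two points of $U_i$ on the edge.

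A point of $U_i$ lies on $q+1$ edges of index $i$, and any other point lies on at most one. So for $j\ne i$, the set $U_j$ meets at most $4(q+1)$ edges of index $i$. This accounts for every edge through a point that lies in two of the sets $U_j$. Any other point of $D$ lies on at most $q+1+t\le2(q+1)$ edges. Therefore at most $(q+1)(4t^2+d)$ edges are not clean.

For each $i$, consider the quadruples $(x,y,x',y')$ of distinct points of $U_i$ with $x,x'$ on one of $L_i,L_i^\perp$ and $y,y'$ on the other. There are $2q^2(q+1)^2$ of them. A given edge of index $i$ occurs as $xy$ in $2q^2$ quadruples, and equally often as $yx'$ and as $xy'$.

Suppose that these three edges are clean. Let $M,G,G'$ be the generators corresponding to $xy,yx',xy'$, and let $P,R,a,b$ be the points of $S$ above $x,y,x',y'$. Then $G\cap M=T+R$ and $G'\cap M=T+P$. Also $a\perp b$, because $x'\perp y'$. So $(M,P,R,G,G')$ is a success. It determines $T=M\cap G\cap G'$, the quadruple and the index $i$.

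By \eqref{Nbound} and the bound on $t$, the number of successes obtained from $T$ is at least
\[
2q^2\big(t(q+1)^2-3(q+1)(4t^2+d)\big)\ \ge\ q^2(q+1)\Big(N-\frac{7N^2}{q^2}-7d\Big).
\]

\medskip\noindent\emph{Step 3: averaging.}
By \eqref{moments}, $\E N^2\le1.001\mu^2$. The Cauchy--Schwarz inequality and \eqref{small}--\eqref{tame} give
\[
\E\big[N\,\mathbf 1_{T\text{ not tame}}\big]\le0.023\mu,\qquad
\frac{7\,\E N^2}{q^2}\le0.036\mu,\qquad 7\,\E d\le0.001\mu .
\]
Let $\tau$ be the number of choices for $T$. Summing the bound of Step 2 over the tame $T$, we find at least $0.94\,q^2(q+1)\tau\mu$ successes.

Let $\nu$ be the number of triples $(M,P,R)$ with $M\cap S=\{P,R\}$. It is positive, since successes exist. There are exactly $(q+1)\tau\mu$ triples $(T,P,M)$ in which $P\in S_T$ and $M$ is a generator containing $T+P$. Each $(M,P,R)$ yields $m^2$ of them, by taking for $T$ any complement of $P+R$ in $M$. Since $(M,P)$ determines $R$, we get $\nu m^2\le(q+1)\tau\mu$.

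So there are at least $0.94\,\nu(qm)^2$ successes, and some triple $(M,P,R)$ occurs in at least $0.94(qm)^2$ of them. Choose a frame at this triple with $A,B\subseteq S$, and put $\alpha=c(P)$. At least $94\%$ of the pairs $(a,b)\in A\times B$ satisfy
\[
a\perp b,\qquad c(a)=\alpha,\qquad c(b)=-\alpha .
\]
Hence at most $0.24qm$ points of $A$ belong to $qm/4$ or more of the remaining pairs. So at least $0.76qm$ points of $A$ are good and have value $\alpha$. Likewise, at least $0.76qm$ points of $B$ are good and have value $-\alpha$. By Lemma~\ref{rigid} and \eqref{drop}, there is a standard word $u$ with
\[
\wt(c-\alpha u)\le w+2(q+1)m-3.04\,qm\le w-qm .\qedhere
\]
\end{proof}

The word $c-\alpha u$ is zero or again satisfies (a) or (b). So by induction $c$ is a linear combination of at most $\delta$ standard words when $n\ge2$. For $n=1$ this follows from Proposition~\ref{base}.

It remains to prove the last sentence of Theorem~\ref{B}. Two distinct subspaces of dimension $n+1$ share at most $\theta_{n-1}$ points. So the supports of two non-proportional standard words share at most $4\theta_{n-1}\le5m$ points. By \eqref{weights}, a combination $c'$ of $t$ pairwise non-proportional standard words with nonzero coefficients satisfies
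\begin{equation}\label{sum}
t(2q-5t)m\le\wt(c')\le2t(q+1)m .
\end{equation}
Applied to a shortest expression for $c$, for which $t\le\delta$, this gives the stated bounds on $t$. Now subtract two shortest expressions and collect proportional words. At most $2\delta\le q/100$ terms remain, and their sum is zero. By \eqref{sum} no term remains, so the two expressions have the same summands. \qed

\section{Proof of Theorem \ref{C}}

\emph{Words for $n=1$.} Let $\omega$ be a nondegenerate alternating form on $\F_q^4$, extended bilinearly to $V_1=\F_Q^4$. Choose $\varepsilon\in\F_Q\setminus\{0\}$ with $\varepsilon^q=-\varepsilon$. Then $h(x,y)=\varepsilon\,\omega(x,\bar y)$ is a nondegenerate Hermitian form, where the bar raises coordinates to the power $q$. All points of $\Sigma=\PG(3,q)$ are isotropic for $h$.

The $q+1$ generators through a point of $\Sigma$ are the extensions of the $q+1$ totally isotropic lines of $\Sigma$ through that point. So any function on $\Sigma$ that sums to zero on every totally isotropic line of $\Sigma$, extended by zero, belongs to $C_1$. Note also that a totally isotropic line of $\Sigma$ contains the pole $\rho^\perp$ of a plane $\rho$ of $\Sigma$ if and only if it lies in $\rho$.

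(a) Let $q=s^2$. Let $O\cong\PG(3,s)$ be a Baer subgeometry of $\Sigma$, with Baer involution $\varphi$. Let $O^*$ be the set of poles of the $\varphi$-invariant planes; it is also a Baer subgeometry. A line $\ell$ contains $s+1$, $1$ or $0$ points of $O$ according as $\ell^\varphi$ equals $\ell$, meets $\ell$ in a point, or is skew to $\ell$. In each case it lies in the same number of invariant planes. Hence
\[
c_1=\mathbf 1_O-\mathbf 1_{O^*}\in C_1 .
\]
The projective group is transitive on incident point--plane pairs. So, given a point $Z\in\Sigma$, we can choose $O$ through $Z$ such that $Z^\perp$ is not invariant. Then $c_1(Z)=1$. We have $\wt(c_1)\le2(s+1)(q+1)$, and every line contains at most $\lambda=2(s+1)$ points of $\supp c_1$.

(b) Let $O$ be an elliptic quadric of $\Sigma$, and let $O^*$ be the set of poles of its $q^2+1$ tangent planes. A line with $j$ points on $O$ lies in $2-j$ tangent planes. So $f_O=\mathbf 1_O+\mathbf 1_{O^*}$ has sum $2$ on every totally isotropic line, and neither $O$ nor $O^*$ has three collinear points.

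Choose $O$ through $Z$ such that $Z^\perp$ is not a tangent plane. Then $f_O(Z)=1$. Since $O\cup O^*\ne\Sigma$, some image $O'$ of $O$ under the symplectic group has $f_{O'}(Z)=0$. Then $c_1=f_O-f_{O'}$ is a nonzero word of $C_1$. We have $\wt(c_1)\le4(q^2+1)$, and every line contains at most $\lambda=8$ points of $\supp c_1$.

In both cases $\wt(c_1)\le\lambda Q$.

\medskip\noindent\emph{Cones.} Embed $V_1$ isometrically in $V$, and let $T$ be a totally isotropic subspace of $V_1^\perp$ of dimension $n-1$. Then $T^\perp=V_1\oplus T$. Define
\[
c(\langle v+z\rangle)=c_1(\langle v\rangle)\qquad(0\ne v\in V_1\text{ isotropic},\ z\in T),
\]
and put $c=0$ at all other points. Then $\wt(c)=m\wt(c_1)$, so $\delta=\wt(c_1)/q$ satisfies the stated bound.

Let $M$ be a generator and put $j=\dim(M\cap T)$. Then $\dim(M\cap T^\perp)=j+2$, so $M\cap T^\perp$ projects onto a generator $\ell$ of $V_1$. The sum of $c$ over $M$ is $Q^j$ times the sum of $c_1$ over $\ell$, which is zero. Thus $c\in C_n$.

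Let $\pi$ be any subspace of dimension $n+1$, and let $i$ be the dimension of the projection of $\pi\cap T^\perp$ to $V_1$. If $i\le2$, then $\pi$ contains at most $\lambda m$ points of $\supp c$. If $i\ge3$, then $\dim(\pi\cap T)\le n-2$, so $\pi$ contains at most $\wt(c_1)\,m/Q\le\lambda m$ such points. A standard word therefore covers at most $2\lambda m$ points of $\supp c$.

Any expression for $c$ in standard words thus has at least $\wt(c)/(2\lambda m)=\delta q/(2\lambda)$ terms. This is at least $\delta(\sqrt q-1)/4$ in case (a), and equals $\delta q/16$ in case (b). \qed

\end{document}
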